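\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\BC{\mathcal{B}}
\def\FC{\mathcal{F}}
\def\GC{\mathcal{G}}
\def\KC{\mathcal{K}}
\def\LC{\mathcal{L}}
\def\NC{\mathcal{N}}
\def\OC{\mathcal{O}}
\def\SC{\mathcal{S}}
\def\C{\mathbf{C}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\n{\mathbf{n}}
\def\m{\mathbf{m}}
\def\AA{\mathsf{A}}
\def\al{\alpha}
\def\pa{\partial}
\def\ep{\epsilon}
\def\de{\delta}
\def\ga{\gamma}
\def\ka{\varkappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\Ga{\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{The law of large numbers for quantum filtering\\ on unbounded time intervals}
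\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuously observed quantum particles with a mean-field interaction obey a law of large numbers, due to Kolokoltsov, whose limit is a Belavkin equation of McKean-Vlasov type. The known error bounds grow exponentially in time. For particles with finitely many levels under homodyne detection we determine when this growth can be removed. A bound of order $1/N$, uniform in time and with exponential loss of the initial error, holds if and only if the averaged equation has a globally attracting, linearly stable equilibrium and the one-particle filter at this equilibrium purifies. The interaction may be arbitrarily strong, and the bound persists under weak feedback. Local stability gives the same order for exponentially long times. Without purification the error is at most of order $t/N$, and this order is attained for almost every interaction. Under strong feedback the law can break down at times of order $\log N$, even if the limiting equation is globally exponentially stable.
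\end{abstract}

\section{Introduction}

A particle in a large, weakly coupled quantum ensemble is described approximately by a nonlinear one-particle equation, see \cite{Spohn}, \cite{Pickl}, \cite{KP}. Kolokoltsov \cite{K21}, \cite{K22} extended this principle to particles that are observed continuously and controlled by feedback. The limiting state then solves
\begin{equation}\label{lim}
d\ga_t=\LC_{h(t,\ga_t)}\ga_t\,dt+\bigl(L\ga_t+\ga_tL^*-\ga_t\tr(\ga_t(L+L^*))\bigr)\,dB_t,
\end{equation}
where $\eta_t=\E\ga_t$, $A^\eta$ is the mean field produced by the interaction $A$, and
\[
h(t,\ga)=H+A^{\eta_t}+u(t,\ga)\hat H,\qquad
\LC_h\rho=-i[h,\rho]+L\rho L^*-\tfrac12\{L^*L,\rho\}.
\]
The main result of \cite{K21}, Theorem 3.1 there, bounds the mean loss of fidelity $\al_N(t)$ of a one-particle marginal by
\begin{equation}\label{old}
e^{Ct}\al_N(0)+(e^{Ct}-1)N^{-1/2}.
\end{equation}
This says nothing beyond times of order $\log N$.

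The theorem has since been developed in several directions. Finite-dimensional and graphon models are treated in \cite{CAG}, \cite{AACG}, and interaction potentials in infinite dimension in \cite{BGH}, \cite{K26}. Guo \cite{Guo} covers mixed states and imperfect detection, with the trace-norm rate $N^{-1/2}$ for faithful product data. Kar \cite{Kar} studies the fluctuations in finite dimension on the scale $N^{-1/2}$, which corresponds to $\al_N$ of order $1/N$. All these results concern bounded time intervals. We do not claim the order $1/N$ on such intervals as new.

Our subject is the dependence on time. For particles with finitely many levels we replace \eqref{old} by
\begin{equation}\label{new}
\al_N(t)\le C\bigl(e^{-ct}\al_N(0)+1/N\bigr),\qquad t\ge0,
\end{equation}
under two one-particle conditions: stability of the averaged equation and purification. No smallness of $A$ is assumed, and a single homodyne channel is allowed. The two conditions are also necessary. If purification fails, we find the true growth of the error, which is generically $t/N$.

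The setting differs from \cite{K21} in three ways. The one-particle space is finite-dimensional. The feedback must be weak, and we show by an example that stability of the controlled equation \eqref{lim} cannot replace this assumption. Finally, the comparison filter is driven by the observed output rather than by the innovation process, since with the latter choice \eqref{new} is false already without interaction (Remark \ref{reminnov}). We also prove a time-uniform law of large numbers that involves no coupling.

Several ideas come from earlier work. The functional $\al_N$ and the counting argument in Appendix B are Pickl's \cite{Pickl}. Purification was characterised by Maassen and K\"ummerer \cite{MK}. It was used for exponential ergodicity in \cite{BFPP}, and for exponential stability of discrete-time filters in \cite{BAGG}. Appendix A adapts these ideas and uses the observable space of van Handel \cite{vH}. For classical particles, time-uniform estimates were derived from the stability of the limit in \cite{DT} and \cite{CH}. For the unobserved Lindblad dynamics on bounded intervals see \cite{CL}.

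The paper is organised as follows. Section \ref{secmodel} describes the model. Section \ref{secmain} contains the main theorem and Section \ref{secconv} its converse. Section \ref{secdark} deals with measurements that need not purify, and Section \ref{secex} with strong feedback. The one-particle estimates are proved in Appendix A, and the estimates for the fluctuations of the mean field in Appendix B.

\section{Observed particles and mean-field filters}\label{secmodel}

The one-particle space is $\C^d$, $d\ge2$, with a scalar product linear in the second argument. Let $\SC$ be the set of density matrices. We write $\|\cdot\|$, $\|\cdot\|_1$ and $|\cdot|$ for the operator, trace and Hilbert-Schmidt norms. For a vector $x\ne0$, let $\pi(x)$ be the projector on $x$ and $q(x)=\1-\pi(x)$. Then
\begin{equation}\label{angle}
\|x\|\,\|\pi(x)-\pi(y)\|_1=2\|q(y)x\|\le2\|x-y\|.
\end{equation}
We fix an orthonormal basis $\si_a$, $1\le a\le d^2-1$, of the traceless Hermitian matrices.

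The matrices $H,\hat H$ are Hermitian and $L$ is arbitrary. One may also take a finite collection of matrices $L$, each with its own noise; the terms of the equations are then summed over the channels. The interaction $A$ is a Hermitian operator in $\C^d\otimes\C^d$ that commutes with the flip, and $A^\eta=\tr_2(A(\1\otimes\eta))$. The control $u(t,\ga)$ is continuous, with
\[
|u|\le U,\qquad |u(t,\ga)-u(t,\ga')|\le\ka\|\ga-\ga'\|_1.
\]
On pure states, \eqref{lim} is a McKean-Vlasov equation with Lipschitz coefficients on a compact manifold, so it is well posed.

\emph{Initial data} consist of i.i.d.\ unit vectors $\psi_{1,0},\dots,\psi_{N,0}$ and a unit vector $\Psi_0\in(\C^d)^{\otimes N}$, possibly random. We call them \emph{product data} if $\Psi_0=\otimes_j\psi_{j,0}$. By $\ga_t$ we denote the solution of \eqref{lim} whose initial law is that of $\pi(\psi_{1,0})$.

We use the linear form of the filtering equations \cite{BG}. Under a reference measure $\Q$, the outputs $Y^1,\dots,Y^N$ are independent Brownian motions, independent of the initial data. The outputs and the data generate the filtration $\FC_t$. The $N$-particle state solves
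\[
d\chi_t=-\Bigl(iH_u(N)+\frac12\sum_jL_j^*L_j\Bigr)\chi_t\,dt+\sum_jL_j\chi_t\,dY^j_t,\qquad\chi_0=\Psi_0,
\]
\[
H_u(N)=\sum_j\bigl(H_j+u(t,\Ga^{(j)}_t)\hat H_j\bigr)+\frac1N\sum_{j<k}A_{jk}.
\]
Here $\Ga^{(j)}_t$ is the $j$th marginal of $\Ga_t=\pi(\chi_t)$, and we put $\Psi_t=\chi_t/\|\chi_t\|$. The physical measure $\P$, with expectation $\E$, has density $\|\chi_t\|^2$ on $\FC_t$. Under $\P$ the innovations
\[
B^j_t=Y^j_t-\int_0^t\tr(\Ga^{(j)}_s(L+L^*))\,ds
\]
are independent Brownian motions, and $\Ga_t$ solves the $N$-particle equation of \cite{K21}.

The \emph{mean-field filter} of particle $j$ is $\ga_{j,t}=\pi(\phi_{j,t})$, where
\[
d\phi_{j,t}=-\bigl(ih(t,\ga_{j,t})+\tfrac12L^*L\bigr)\phi_{j,t}\,dt+L\phi_{j,t}\,dY^j_t,\qquad\phi_{j,0}=\psi_{j,0}.
\]
By \eqref{angle}, the equations for $\chi$ and $\phi_j$ have Lipschitz coefficients. The filter uses only the record of particle $j$. It solves \eqref{lim}, with the same curve $\eta_t$, and with $dB$ replaced by
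\begin{equation}\label{noise}
dB^j_t+\tr\bigl((\Ga^{(j)}_t-\ga_{j,t})(L+L^*)\bigr)\,dt.
\end{equation}
With $q_{j,t}=\1-\ga_{j,t}$ acting on the $j$th factor, we set
\[
\al_{N,j}(t)=1-\E\tr(\ga_{j,t}\Ga^{(j)}_t)=\E_\Q\|q_{j,t}\chi_t\|^2,\qquad\al_N(t)=\frac1N\sum_j\al_{N,j}(t).
\]
By Lemma 2.3 of \cite{KP},
\begin{equation}\label{tracenorm}
\E\|\Ga^{(j)}_t-\ga_{j,t}\|_1^2\le8\al_{N,j}(t).
\end{equation}

For a bounded adapted Hermitian process $h$, let $S^h$ solve
\[
dS=-(ih+\tfrac12L^*L)S\,dt+LS\,dY,\qquad S_0=\1,
\]
and put $S_{s,t}=S_tS_s^{-1}$. These matrices and their inverses have all moments. It\^o's formula, applied to $S^*S$ and to $(S^h)^{-1}S^{h'}$, gives
\begin{equation}\label{iso}
\E_\Q[S_{s,t}^*S_{s,t}\,|\,\FC_s]=\1,
\end{equation}
\begin{equation}\label{duh}
S^{h'}_{s,t}=S^h_{s,t}-i\int_s^tS^h_{r,t}(h'_r-h_r)S^{h'}_{s,r}\,dr.
\end{equation}
In particular, for a unit vector $x$,
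\begin{equation}\label{pert}
\E_\Q\bigl[\|(S^{h'}_{s,t}-S^h_{s,t})x\|^2\,|\,\FC_s\bigr]\le(t-s)^2\sup\|h'-h\|^2.
\end{equation}
The same formulas hold for several particles.

\section{The limiting equation for all times: purifying measurement}\label{secmain}

For $u=0$ the mean $\eta_t$ solves the Hartree-Lindblad equation
\[
\dot\eta=F(\eta)=\LC_{H+A^\eta}\eta.
\]
We regard $F$ as a vector field on the affine space of Hermitian matrices of unit trace, and denote its flow by $\Phi_t$. Our first condition is linear stability.

\medskip
\noindent{\bf (S)} There is $\eta_*\in\SC$ with $F(\eta_*)=0$ such that all eigenvalues of $J=F'(\eta_*)$ have negative real parts.
\medskip

Let $\BC$ be the basin of attraction of $\eta_*$, which is open. Put $H_*=H+A^{\eta_*}$, $\LC_*=\LC_{H_*}$ and $S^0=S^{H_*}$. The number
\[
f_t(\rho)=\E_\Q\|S^0_t\rho(S^0_t)^*\|
\]
is the mean largest eigenvalue of the one-particle conditional state with Hamiltonian $H_*$ and initial state $\rho$. Our second condition is purification.

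\medskip
\noindent{\bf (P)} $f_t(\rho)\to1$ as $t\to\infty$, for every $\rho\in\SC$.
\medskip

Lemma \ref{lempur} gives an algebraic form of (P).

\begin{theorem}\label{thmain}
Assume (S) and (P), and let $\KC\subset\SC\cap\BC$ be compact. There are $\ep,c,C>0$, depending only on $H,\hat H,L,A,\eta_*,\KC$, with the following property. If $U+\ka\le\ep$ and $\eta_0\in\KC$, then for all $N$, all $t\ge0$ and all Lipschitz functions $g$ on $\SC$,
\begin{equation}\label{main1}
\al_N(t)\le Cw_N(t),
\end{equation}
\begin{equation}\label{main2}
\E\Bigl|\frac1N\sum_jg(\Ga^{(j)}_t)-\E g(\ga_t)\Bigr|^2\le C\Lip(g)^2\,w_N(t),
\end{equation}
where
\begin{equation}\label{wloc}
w_N(t)=\al_N(0)+1/N+te^{-cN}.
\end{equation}
If $\SC\subset\BC$, then the same holds for all initial data with
\begin{equation}\label{wglob}
w_N(t)=e^{-ct}\al_N(0)+1/N.
\end{equation}
\end{theorem}

For product data and $\SC\subset\BC$, \eqref{main2} shows that the laws of $\Ga^{(j)}_t$ and $\ga_t$ are within $CN^{-1/2}$ in the Wasserstein distance $W_1$, at all times.

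\begin{remark}
For $d=2$, condition (P) holds exactly when $L+L^*$ is not scalar in some channel. Indeed, $1-f_t(\rho)\le\E_\Q|\det S^0_t|=\exp(-t\sum(r_1-r_2)^2/2)$, where $r_1,r_2$ are the eigenvalues of $(L+L^*)/2$ and the sum is over the channels. If all $L+L^*$ are scalar, so is $(S^0_t)^*S^0_t$.

For example, let $L$ be the lowering operator and let $A$ be any real multiple of the flip. Then $[A^\eta,\eta]=0$, so $F=\LC_H$ is a strict contraction of the Bloch ball. Thus \eqref{new} holds for every $H$ and every strength of the interaction.
\end{remark}

\begin{remark}\label{reminnov}
If $\ga_{j,t}$ is driven by $B^j$, as in \cite{K21}, then \eqref{new} fails for $d=2$, $A=0$, $u=0$ and every $L$. In this case \eqref{lim} generates a stochastic flow $\Xi_t$ of diffeomorphisms of the Bloch sphere. Applying \eqref{new} to two nearby initial states and letting $N\to\infty$, we would get $\E\|D\Xi_t\|^2\le Ce^{-ct}$ at every point. This is impossible, because $|\det D\Xi_t|$ integrates to the area of the sphere.
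\end{remark}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $\ep_1$ be as in Lemmas \ref{lemforget} and \ref{lemlip}. By Lemma \ref{lemlyap}, for small $\ep$ there is $t_0$ such that $\|h(t,\ga)-H_*\|\le\ep_1$ for all $t\ge t_0$ and all $\ga$. So these two lemmas apply. Let $\la>0$ be smaller than the decay rates in the appendices, take $c\le\la/2$, and write
\[
I[f](t)=\int_0^te^{-\la(t-s)}f(s)\,ds.
\]
For both choices of $w_N$ we have $I[w_N]\le Cw_N$. The constants below do not change when $\ep$ is decreased.

\emph{Step 1. Decoupling one particle.} Fix $j$ and put
\[
W_j=\frac1N\sum_{k\ne j}A_{jk}-A^{\eta_t}_j,\qquad
\tilde W_j=W_j+\bigl(u(t,\Ga^{(j)}_t)-u(t,\ga_{j,t})\bigr)\hat H_j.
\]
The Hamiltonian $H_u(N)-\tilde W_j$ is the sum of $h(t,\ga_{j,t})$, acting on particle $j$, and an adapted Hamiltonian of the other particles. Its propagator therefore factorises as $T=S\otimes T'$, where $\phi_{j,t}=S_{s,t}\phi_{j,s}$. By \eqref{duh},
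\begin{equation}\label{decouple}
\chi_t=T_{0,t}\Psi_0-i\int_0^tT_{s,t}\tilde W_j\chi_s\,ds.
\end{equation}

Under $\Q$, the outputs $Y^k$, $k\ne j$, remain Brownian motions when the whole path of $Y^j$ is added to the filtration. Hence \eqref{iso} holds for $T'$ conditionally on $Y^j$ as well. For an $\FC_s$-measurable vector $\xi$, Lemma \ref{lemforget} then gives
\[
\E_\Q\|q_{j,t}T_{s,t}\xi\|^2=\E_\Q\|q_{j,t}(S_{s,t}\otimes\1)\xi\|^2\le Ce^{-2\la(t-s)}\E_\Q\|q_{j,s}\xi\|^2.
\]
We apply $q_{j,t}$ to \eqref{decouple} and use the Minkowski and Cauchy-Schwarz inequalities:
\[
\al_{N,j}(t)\le Ce^{-2\la t}\al_{N,j}(0)+CI\bigl[\E\|\tilde W_j\Psi\|^2\bigr](t).
\]
Introduce the fluctuations of the mean field,
\begin{equation}\label{defX}
X_a=\frac1N\sum_k(\si_a)_k-\tr(\si_a\eta_t),\qquad v(t)=\sum_a\E\|X_a\Psi_t\|^2.
\end{equation}
Since $A=A^{\1/d}\otimes\1+\sum_aA^{\si_a}\otimes\si_a$, we have $W_j=\sum_aA^{\si_a}_jX_a+O(1/N)$ in norm. Averaging over $j$ and using \eqref{tracenorm}, we obtain
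\begin{equation}\label{step1}
\al_N(t)\le Ce^{-2\la t}\al_N(0)+CI[v+N^{-2}+\ep^2\al_N](t).
\end{equation}

\emph{Step 2. Empirical averages of the filters.} We claim that
\begin{equation}\label{step2}
\E\Bigl|\frac1N\sum_jg(\ga_{j,t})-\E g(\ga_t)\Bigr|^2\le C\Lip(g)^2\bigl(1/N+I[\al_N](t)\bigr).
\end{equation}
Let $P_{s,t}$ be the transition operators of \eqref{lim} with the curve $\eta$ frozen. Put $t_n=\min(n,t)$ and $g_n=P_{t_n,t}g$. By Lemma \ref{lemlip},
\[
\Lip(g_n)\le Ce^{-\la(t-t_n)}\Lip(g).
\]
Let $\ga'_{j,n}$ be the value at $t_{n+1}$ of the solution of \eqref{lim} driven by $B^j$ and started from $\ga_{j,t_n}$ at time $t_n$. By \eqref{noise}, \eqref{tracenorm} and Gronwall's lemma,
\begin{equation}\label{window}
\E\|\ga_{j,t_{n+1}}-\ga'_{j,n}\|_1^2\le C\int_{t_n}^{t_{n+1}}\al_{N,j}(s)\,ds.
\end{equation}
Now write
\begin{align*}
g(\ga_{j,t})-\E g(\ga_t)={}&\bigl[g_0(\ga_{j,0})-\E g_0(\ga_{j,0})\bigr]
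+\sum_{n<t}\bigl[g_{n+1}(\ga'_{j,n})-g_n(\ga_{j,t_n})\bigr]\\
&+\sum_{n<t}\bigl[g_{n+1}(\ga_{j,t_{n+1}})-g_{n+1}(\ga'_{j,n})\bigr].
\end{align*}
The first brackets are independent in $j$ and centred. So are the second ones, given $\FC_{t_n}$. Their averages over $j$ have $L^2$ norms at most $C\Lip(g_0)N^{-1/2}$ and $C\Lip(g_{n+1})N^{-1/2}$, respectively. The third brackets are controlled by \eqref{window}. Summation over $n$ gives \eqref{step2}.

\emph{Step 3. Closing the estimates.} The map $\ga\mapsto u(t,\ga)\ga$ has Lipschitz constant at most $\ep$. Hence \eqref{step2} and Lemma \ref{lemfluct}(i) give
\[
v\le Cw_N+C\ep^2I\bigl[\al_N+I[\al_N]\bigr].
\]
Let $R=\sup_t\al_N(t)/w_N(t)$, which is at most $N$. Then $v\le C(1+\ep^2R)w_N$, and \eqref{step1} yields $R\le C(1+\ep^2R)$. For small $\ep$ this proves \eqref{main1}. Estimate \eqref{main2} follows from \eqref{main1}, \eqref{step2} and \eqref{tracenorm}.
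\end{proof}

\section{A converse result}\label{secconv}

\begin{theorem}\label{thconv}
Let $u=0$. Estimates \eqref{main1} and \eqref{main2} hold with the weight \eqref{wglob}, for some $c,C>0$ and all $N$, $t$ and initial data, if and only if (S) holds with $\SC\subset\BC$ and (P) holds.
\end{theorem}

\begin{proof}
Only the necessity remains to be proved. For linear $g$, \eqref{main2} gives
\[
\Bigl|\frac1N\sum_j\E\Ga^{(j)}_t-\Phi_t\eta_0\Bigr|\le C(e^{-ct/2}+N^{-1/2}).
\]
The first term on the left depends only on $\Psi_0$, while $\eta_0\in\SC$ can be chosen freely. Letting $N\to\infty$, we get $|\Phi_t\eta-\Phi_t\eta'|\le Ce^{-ct/2}$ for all $\eta,\eta'\in\SC$.

The set $\SC$ is compact, convex and invariant, so it contains a zero $\eta_*$ of $F$. This point attracts all of $\SC$ exponentially fast. By the strong stable manifold theorem, the points attracted at an exponential rate lie on an immersed manifold whose dimension is the number of eigenvalues of $F'(\eta_*)$ with negative real part. As $\SC$ has nonempty interior, (S) follows.

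To prove (P), let $\psi_{j,0},\psi_j'$, $1\le j\le N$, be $2N$ i.i.d.\ unit vectors whose projectors have mean $\eta_*$. Put $\Psi_0=\otimes_j\psi'_j$. Then $\eta_t\equiv\eta_*$. Lemma \ref{lemfluct}(ii), applied to the product data $(\psi_j')$, gives $\E\|W_j\Psi_s\|^2\le C/N$ for $s\le N$. By \eqref{decouple}, as $N\to\infty$ with $t$ fixed,
\[
\al_N(t)\to\E_\Q\|q(S^0_t\psi_{1,0})S^0_t\psi'_1\|^2
=1-\E_\Q\tr\bigl(\pi(S^0_t\psi_{1,0})S^0_t\eta_*(S^0_t)^*\bigr)\ge1-f_t(\eta_*).
\]
So \eqref{main1} implies $f_t(\eta_*)\to1$. By Lemmas \ref{lemrelax} and \ref{lempur}, this is equivalent to (P).
\end{proof}

\section{The limiting equation for long times: arbitrary measurement}\label{secdark}

We now drop (P). To describe typical interactions, we shall fix $H_*$ and $L$ and let $A$ vary, putting $H=H_*-A^{\eta_*}$. If $\eta_*$ is the only stationary state of $\LC_*$, then the interactions satisfying (S) at $\eta_*$ form an open set that contains $A=0$ (see the end of the proof of Lemma \ref{lemrelax}). By a \emph{stationary law} we mean an invariant law $\mu$, on pure states, of the one-particle filtering equation with Hamiltonian $H_*$. Its mean is $\eta_*$.

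\begin{theorem}\label{thdark}
Let $u=0$ and consider product data.

(i) Assume (S), and let $\KC\subset\SC\cap\BC$ be compact. There is $C$ such that for $\eta_0\in\KC$, all $N$ and all $t\ge0$,
\[
\al_N(t)\le Ct/N.
\]

(ii) Fix $H_*,L$ such that $\LC_*$ has a unique stationary state $\eta_*$. Let the $\psi_{j,0}$ have a stationary law $\mu$. For Lebesgue almost every $A$ satisfying (S) at $\eta_*$, the limit $\lim_NN\al_N(t)$ exists and is positive for small $t>0$.

(iii) If, in the setting of (ii), condition (P) fails, then $\mu$ can be chosen so that for almost every such $A$ there are $c,t_1>0$ with
\[
\al_N(t)\ge ct/N\qquad\text{for }t_1\le t\le cN.
\]
\end{theorem}

Part (ii) shows that the order $1/N$ in Theorem \ref{thmain} is optimal. Part (iii) shows that without purification the mean-field filter generically fails at times of order $N$, even for product data. In the conservative case $L^*=-L$ of \cite{K22} we have $Y^j=B^j$, so here $\al_N$ is exactly the quantity estimated in \cite{K21}, \cite{K22}.

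\begin{proof}
We may assume $t\le N$. By symmetry $\al_N=\al_{N,1}$.

\emph{Step 1. A tagged particle.} Write $\phi_r=\phi_{1,r}=S_r\psi_{1,0}$. Let $\GC_r$ be generated by $\psi_{1,0}$ and by $Y^1$ up to time $r$. For a bounded $\GC_s$-measurable matrix $O$ and $r\le s$, put
\[
O_r=\E_\Q[S_{r,s}^*OS_{r,s}\,|\,\GC_r],\qquad\langle O\rangle_\infty=\E_\Q(\phi_s,O\phi_s).
\]
By \eqref{iso}, $\|O_r\|\le\sup\|O\|$. Also $\langle O_r\rangle_\infty=\langle O\rangle_\infty$.

Write $\langle\cdot\rangle_r=\E(\Psi_r,\cdot\,\Psi_r)$, and let $O_r$ act on particle 1. Let $\LC'$ be the Heisenberg generator of the particles $2,\dots,N$ with their mutual interaction $N^{-1}\sum A_{kl}$. For a deterministic operator $Z=Z_r$ of these particles,
\begin{equation}\label{tag}
\frac{d}{dr}\langle O_rZ\rangle_r=\langle O_r(\pa_r+\LC')Z\rangle_r+\langle i[W_1,O_rZ]\rangle_r.
\end{equation}
To see this, put $\xi_r=(S_r^{-1}\otimes\1)\chi_r$. It solves the linear equation of the particles $2,\dots,N$, with the extra drift $-iS_r^{-1}W_1S_r\xi_r$ and with no $dY^1$ term. The martingale $S_r^*O_rS_r$ is driven by $Y^1$ only. So It\^o's formula for $(\xi_r,(S_r^*O_rS_r\otimes Z)\xi_r)$ gives \eqref{tag}.

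In this proof we let
\[
X_a=\frac1N\sum_{k\ge2}\bigl((\si_a)_k-\tr(\si_a\eta_r)\bigr),
\]
which differs from \eqref{defX} by $O(1/N)$ in norm. With $B_a=A^{\si_a}$,
\[
W_1=\sum_aB_aX_a-A^{\eta_r}_1/N.
\]
By Lemma \ref{lemfluct}(ii), a monomial of degree $k\le3$ in the $X_a$, multiplied by a bounded random matrix acting on particle 1, has expectation $O(N^{-k/2})$.

Let $J_r$ be the matrix of $F'(\eta_r)$ in the basis $\si_a$. Applying $\LC'$ to $X_a$ and restoring the diagonal terms in the double sum over particles, we find
\begin{equation}\label{genX}
(\pa_r+\LC')X_a=(J_rX)_a+Z_a,
\end{equation}
where $Z_a$ is a linear combination of $X_bX_m$, $X_b/N$ and $1/N$ with bounded deterministic coefficients. Moreover,
\begin{equation}\label{genXX}
\LC'(X_aX_b)-(\LC'X_a)X_b-X_a\LC'X_b=\frac1{N^2}\sum_{k\ge2}\bigl([L,\si_a]^*[L,\si_b]\bigr)_k.
\end{equation}

\emph{Step 2. Proof of (i).} Put $y_a(r)=\langle O_rX_a\rangle_r$. Independence of the initial vectors gives $y(0)=0$. By \eqref{tag} and \eqref{genX},
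\[
\dot y=J_ry+O(1/N).
\]
Since $J_r\to J$ uniformly over $\eta_0\in\KC$, the propagator of this linear system decays exponentially. Hence $y=O(1/N)$. Now \eqref{tag} with $Z=\1$ gives
\begin{equation}\label{weak}
|\langle O\rangle_s-\langle O\rangle_\infty|\le C\sup\|O\|\,s/N.
\end{equation}
The choice $O=q(\phi_s)$ proves (i).

\emph{Step 3. The leading term.} From now on the initial law is stationary, so $\eta_r\equiv\eta_*$, $S=S^0$ and $J_r=J$. Put $\theta=N^{-1/2}+t/N$. Define the positive semidefinite matrices
\[
\Sigma_{ab}=\tr\bigl(\eta_*[L,\si_a]^*[L,\si_b]\bigr),\qquad
G_{ab}(0)=\tr(\eta_*\si_a\si_b)-\tr(\eta_*\si_a)\tr(\eta_*\si_b),
\]
and let $G(r)$ solve $\dot G=JG+GJ^T+\Sigma$.

By \eqref{tag}--\eqref{weak}, the matrix $\tilde G_{ab}(r)=N\langle O_rX_aX_b\rangle_r$ satisfies
\[
\frac{d}{dr}\tilde G=J\tilde G+\tilde GJ^T+\langle O\rangle_\infty\Sigma+O(\theta),\qquad
\tilde G(0)=\langle O\rangle_\infty G(0)+O(1/N).
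\]
Therefore, for $s\le t$,
\begin{equation}\label{level2}
N\langle OX_aX_b\rangle_s=\langle O\rangle_\infty G_{ab}(s)+O(\theta).
\end{equation}

Suppose that $O$ is Hermitian and $\langle O\rangle_\infty=0$. Then $\langle O_rZ_a\rangle_r=O(\theta/N)$ by \eqref{weak} and \eqref{level2}. Applying \eqref{level2} to $B_bO_r$, we refine the equation of Step 2 to
\begin{equation}\label{level1}
N\dot y_m=N(Jy)_m+2\re\sum_bi\langle B_bO_r\rangle_\infty G_{bm}(r)+O(\theta).
\end{equation}

Let $M_\tau(\psi)=\E_\Q[S_\tau^*q(S_\tau\psi)S_\tau]$, and write $M=M_{t-s}(\phi_s)$. This is the matrix $O_s$ associated with $O=q(\phi_t)$. It satisfies $M\phi_s=0$, so its commutator with any constant matrix has $\langle\cdot\rangle_\infty=0$. By \eqref{tag} and \eqref{weak},
\[
\al_N(t)=\int_0^t\sum_a\langle O^aX_a\rangle_s\,ds+O(t\theta/N),\qquad O^a=i[B_a,M].
\]
For $\psi$ with law $\mu$, put
\[
K^{\tau'}_{ba}(\tau)=\E_\Q\bigl(S_\tau\si_b\psi,\,M_{\tau'}(S_\tau\psi)\si_aS_\tau\psi\bigr).
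\]
Let $\AA_{ab}=\tr(A(\si_a\otimes\si_b))$. This matrix is real and symmetric, and $B_a=\sum_m\AA_{ma}\si_m$ up to a scalar. Using $M\phi_s=0$ and stationarity, we get
\[
i\langle B_bO^a_r\rangle_\infty=\E_\Q(S_{r,s}B_b\phi_r,MB_a\phi_s)=(\AA K^{t-s}(s-r)\AA)_{ba}.
\]
Solving \eqref{level1}, we arrive at
\begin{equation}\label{expand}
N\al_N(t)=\beta(t)+O\bigl(t(N^{-1/2}+t/N)\bigr),
\end{equation}
\[
\beta(t)=2\re\int_0^t\!\!\int_0^s\tr\bigl[(\AA K^{t-s}(s-r)\AA)^T\,G(r)e^{J^T(s-r)}\bigr]\,dr\,ds.
\]

\emph{Step 4. Positivity.} We use the following fact. If $k$ and $\Lambda$ are nonzero positive semidefinite matrices, then
\begin{equation}\label{nonzero}
\tr(k\AA\Lambda\AA)=|\Lambda^{1/2}\AA k^{1/2}|^2\quad\text{is not identically zero in }\AA.
\end{equation}
Otherwise $\Lambda^{1/2}\AA k^{1/2}$ would vanish for all real symmetric $\AA$, and hence for all complex symmetric ones. But these can send a given nonzero vector to any vector.

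Since $\sum_a\si_a\rho\si_a=\1-\rho/d$ for $\rho\in\SC$, we have
\[
\tr K^{\tau'}(0)=\int\tr M_{\tau'}\,d\mu,\qquad\tr G(0)=d-\tr\eta_*^2>0.
\]
As $t\to0$, we have $\beta(t)/t^2\to\tr(K^0(0)^T\AA G(0)\AA)$. By \eqref{nonzero}, this polynomial in $A$ is positive almost everywhere. This proves (ii).

Suppose that (P) fails. By Lemma \ref{lempur} there is a stationary law $\mu$ such that $\|M_{\tau'}\|=1$ for all $\tau'$, $\mu$-almost everywhere. The matrices $M_{\tau'}$ decrease in $\tau'$. So $K^{\tau'}(\tau)$ converges to a limit $K(\tau)$ as $\tau'\to\infty$, and $\tr K(0)\ge1$. By dominated convergence,
\[
\frac{\beta(t)}{t}\to D=2\re\int_0^\infty\tr\bigl[(\AA K(\tau)\AA)^TG_\infty e^{J^T\tau}\bigr]\,d\tau,
\qquad JG_\infty+G_\infty J^T=-\Sigma.
\]

For $r\le s\le t$, the entry $K^{t-s}_{ba}(s-r)$ is the scalar product in $L^2(\Q)$ of $z_b(r)$ and $z_a(s)$, where
\[
z_a(s)=q(\phi_t)S_{s,t}\si_a\phi_s.
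\]
By \eqref{iso}, these curves are continuous in $L^2(\Q)$, uniformly in $t$. So $K$, extended by $K(-\tau)=K(\tau)^*$, is a continuous positive definite function. By Bochner's theorem,
\[
K(\tau)=\int e^{i\om\tau}k(\om)\,\nu(d\om),
\]
with $k(\om)\ge0$, $\tr k(\om)=1$ and a finite measure $\nu\ne0$. Neither $k$ nor $\nu$ depends on $A$. Integrating over $\tau$ and using the equation for $G_\infty$, we obtain
\[
D=\int\tr\bigl[k(\om)^T\AA\,(J-i\om)^{-1}\Sigma(J^T+i\om)^{-1}\AA\bigr]\,\nu(d\om).
\]

The integrand is nonnegative. For fixed $\om$ it is a rational function of $A$, because $J$ is affine in $A$. We have $\Sigma\ne0$. Indeed, otherwise $[L,Z]\eta_*=0$ for all $Z$, so every $L$ is scalar, and then $\LC_*$ has several stationary states. By \eqref{nonzero}, the quadratic term of the integrand at $A=0$ is not identically zero. Hence, for each $\om$, the integrand is positive for almost every $A$. By Fubini's theorem, $D>0$ for almost every $A$. Now (iii) follows from \eqref{expand}.
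\end{proof}

\section{A counterexample: strong feedback}\label{secex}

One might hope that for strong feedback it is enough to assume stability of the controlled equation \eqref{lim}. This is false: the feedback may stabilise a collective mode that the measurement does not see.

Let $d=2$, with basis $e_0,e_1$, and let $\si e_1=e_0$, $\si e_0=0$. For $g>1/2$ take
\[
H=0,\quad L=\si,\quad A=ig(\si\otimes\si-\si^*\otimes\si^*),\quad\hat H=\si+\si^*,\quad u(\ga)=g\im\tr(\ga\si).
\]
The one-particle filter purifies for every Hamiltonian, since $L+L^*$ is not scalar.

\begin{prop}
Every solution of \eqref{lim} satisfies $1-\E(e_0,\ga_te_0)\le e^{-t}$. Nevertheless, for $\psi_{j,0}=e_0$ and $\Psi_0=e_0^{\otimes N}$ there are times $t_N=(2g-1)^{-1}\log N+O(1)$ such that $\liminf_N\al_N(t_N)>0$.
\end{prop}

Here $\ga_{j,t}\equiv\pi(e_0)$ whichever noise drives the filter, so the conclusion does not depend on the coupling.

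\begin{proof}
Let $n_t=\E\tr(\ga_t\si^*\si)$ and $z=\tr(\eta_t\si)$. Then $A^{\eta_t}=ig(z\si-\bar z\si^*)$, and by Jensen's inequality
\[
\dot n_t=-n_t-2g(\re z)^2+2g(\im z)^2-2g\,\E(\im\tr(\ga_t\si))^2\le-n_t.
\]
This is the first claim.

For $u=0$ the equation for $\chi$ has real coefficients, so its solution is real. The feedback vanishes on real states. Hence the same $\chi$ solves the controlled equation, and $\E\Ga_t$ follows the uncontrolled Lindblad equation. Denote its expectations by $\langle\cdot\rangle$. Put
\[
b=N^{-1/2}\sum_j\si_j,\qquad\NC=\sum_j\si_j^*\si_j,\qquad p=i(b^*-b),\qquad\la=2g-1.
\]
The Hamiltonian is $ig(b^2-b^{*2})/2$. Also $[b,b^*]=1-2\NC/N$, $b^*b\le\NC$ and $\al_N=\langle\NC\rangle/N$.

Let $f$ be increasing, and let $\xi_n$ be the component of a vector $\xi$ with $\NC=n$. The Hamiltonian contributes to the derivative of $f(\NC)$ the quadratic form
\[
-g\re\sum_n\bigl(f(n+2)-f(n)\bigr)(\xi_n,b^2\xi_{n+2}),
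\]
where $|(\xi_n,b^2\xi_{n+2})|\le\frac12(n+2)(\|\xi_n\|^2+\|\xi_{n+2}\|^2)$. The dissipation contributes $\NC(f(\NC-1)-f(\NC))$. Taking $f(n)=n$ and $f(n)=n^2$, we get
\[
\frac{d}{dt}\langle\NC\rangle\le\la\langle\NC\rangle+2g,\qquad
\frac{d}{dt}\langle\NC^2\rangle\le2\la\langle\NC^2\rangle+C\langle\NC+1\rangle.
\]
So $\langle(\NC+1)^2\rangle\le Ce^{2\la t}$. A direct computation also gives
\[
\frac{d}{dt}\langle p^2\rangle=\la\langle p^2\rangle+1-\frac gN\langle\{p,\{p,\NC\}\}\rangle
\ge\la\langle p^2\rangle-\frac CN\langle(\NC+1)^2\rangle.
\]
Since $\langle p^2\rangle=1$ initially, $\langle p^2\rangle\ge e^{\la t}-C_1e^{2\la t}/N$. When $e^{\la t}=N/(2C_1)$, this is at least $N/(4C_1)$. It remains to note that $p^2\le4\NC+2$.
\end{proof}

\section{Appendix A: one-particle estimates}

\begin{lemma}\label{lemrelax}
Under (S), $\eta_*$ is the only stationary state of $\LC_*$, and $e^{t\LC_*}$ decays exponentially on traceless matrices.
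\end{lemma}

\begin{proof}
We use the structure theorem for finite-dimensional Lindblad generators \cite{BN}. The space decomposes as $\mathcal H_0\oplus\bigoplus_k(\C^{n_k}\otimes\mathcal H_k)$, and the stationary states are exactly the states $0\oplus\bigoplus_ka_k\otimes\rho_k$, with fixed states $\rho_k$ and arbitrary $a_k\ge0$.

Suppose that the stationary state is not unique. Diagonalising the blocks $a_k$ of $\eta_*$, we write $\eta_*=\sum_{i=1}^np_i\om_i$. Here $n\ge2$, $p_i\ge0$, and the $\om_i$ are stationary states with orthogonal supports.

Let $P$ be the Ces\`aro limit of the Heisenberg evolution of the support projector of $\om_1$. Then $0\le P\le\1$, $P$ is conserved, and $\tr(P\om_i)=\de_{i1}$. So $P\om_i=\de_{i1}\om_i$, and therefore $[P,\eta_*]=0$. Since
\[
J\de=\LC_*\de-i[A^\de,\eta_*],
\]
we get $\tr(PJ\de)=0$ for all $\de$. But $\tr(P(\om_1-\om_2))=1$. So $J$ is not onto, which contradicts (S).

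Finally, a unique stationary state of a finite-dimensional Lindblad equation attracts all states \cite{SW}. Hence the spectrum of $\LC_*$ on traceless matrices lies in the open left half-plane.
\end{proof}

In the next lemma $S=S^0$ and $M_t(\psi)=\E_\Q[S_t^*q(S_t\psi)S_t]$. For any invertible matrix $S$,
\begin{equation}\label{qq}
q(S\psi)S=q(S\psi)Sq(\psi).
\end{equation}
With \eqref{iso} this gives $M_t(\psi)\le q(\psi)$. By conditioning, $M_t$ decreases in $t$ and $\sup_\psi\|M_t(\psi)\|$ is submultiplicative.

Let $\OC$ be the smallest real space of Hermitian matrices that contains $\1$ and is invariant under the adjoint of $\LC_*$ and under $Z\mapsto L^*Z+ZL$ for each channel. The linear equation for $S_t\xi S_t^*$ preserves the annihilator of $\OC$. Hence $S_t^*\OC S_t\subset\OC$.

\begin{lemma}\label{lempur}
Let $\eta_*$ be the only stationary state of $\LC_*$. The following are equivalent:

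(a) $f_t(\eta_*)\to1$;

(b) condition (P);

(c) there are no nonzero vectors $x,y$ with $(x,Zy)=0$ for all $Z\in\OC$;

(d) $\sup_\psi\|M_1(\psi)\|<1$.

If they fail, there is a stationary law $\mu$ such that $\|M_t(\psi)\|=1$ for all $t$, $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). The function $f_t$ is convex, homogeneous and Lipschitz. So
\[
f_{s+t}(\rho)=\E_\Q f_t(S_s\rho S_s^*)\ge f_t(e^{s\LC_*}\rho)\to f_t(\eta_*)\qquad(s\to\infty).
\]

(b)$\Rightarrow$(c). Consider the density matrix $R_t=S_t^*S_t/|S_t|^2\in\OC$ under the probability measure $d^{-1}|S_t|^2\,\Q$. The mean of $\|R_t\|$ is $f_t(\1/d)$, which tends to 1. The mean of $\tr(R_t\eta_*)$ is $1/d$. Passing to a limit of values of $R_t$, we find a unit vector $b$ with
\[
\pi(b)\in\OC,\qquad(b,\eta_*b)>0.
\]

Put $K=-iH_*-\frac12(L^*L+L^2)$. The map $Z\mapsto K^*Z+ZK$ is the adjoint of $\LC_*$ minus half the square of $Z\mapsto L^*Z+ZL$, summed over the channels. So it preserves $\OC$. Thus $g^*\OC g\subset\OC$ for every $g$ in the group $\mathsf G$ generated by the matrices $e^{sK}$ and $e^{sL}$, $s\in\R$.

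If $x,y$ violate (c), then $(gx,b)(b,gy)=0$ for all $g\in\mathsf G$. Any two points of $\mathsf G$ lie on a real analytic curve in $\mathsf G$. Hence one factor, say the first, vanishes identically. The span of $\mathsf Gx$ is invariant under $K$ and $L$, and so under $S_t$. It therefore contains the support of $e^{t\LC_*}\pi(x)$, and hence that of the limit $\eta_*$. But this span is orthogonal to $b$, a contradiction.

(c)$\Rightarrow$(d). The matrix $M_1(\psi)$ is continuous in $\psi$, so it suffices to exclude $(x,M_1(\psi)x)=1$ for a unit vector $x$. In that case $(S_1x,S_1\psi)=0$ almost surely. So the martingale $(S_tx,S_t\psi)$ vanishes on $[0,1]$. Consider the Hermitian $Z$ for which $(S_tx,ZS_t\psi)$ vanishes on $[0,1]$. By It\^o's formula they form a space invariant under the maps defining $\OC$. This space thus contains $\OC$, and setting $t=0$ contradicts (c).

(d)$\Rightarrow$(a). We have $1-f_t(\eta_*)\le\tr(\eta_*M_t(\psi))\to0$.

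If (c) fails, the states $\pi(y)$ for which such an $x$ exists form a nonempty compact set. It is invariant, because $S_t^*\OC S_t\subset\OC$, so it carries a stationary law. On this set $(S_tx,S_ty)=0$, and hence $(x,M_t(y)x)=\|x\|^2$.
\end{proof}

\begin{lemma}\label{lemforget}
Assume (S) and (P). There are $\ep_1,\la>0$ with the following property. If $h$ is adapted and bounded, and $\|h_r-H_*\|\le\ep_1$ for $r\ge t_0$, then $S=S^h_{s,t}$ satisfies
\[
\E_\Q[S^*q(S\psi)S\,|\,\FC_s]\le Ce^{-2\la(t-s)}q(\psi)
\]
for every $\FC_s$-measurable $\psi\ne0$, with $C$ depending on $t_0$.
\end{lemma}

\begin{proof}
By \eqref{qq} and \eqref{iso}, the inequality always holds with the factor 1. Such inequalities multiply over consecutive intervals. So it suffices to obtain a fixed factor less than 1 when $t=s+1$ and $s\ge t_0$. For $\tilde S=S^0_{s,t}$ this is Lemma \ref{lempur}(d). By \eqref{angle},
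\[
\|S^*q(S\psi)S-\tilde S^*q(\tilde S\psi)\tilde S\|\le\|S-\tilde S\|\bigl(\|S\|+\|\tilde S\|+2\|\tilde S\|^2\|\tilde S^{-1}\|\bigr).
\]
By \eqref{pert}, the conditional expectation of the right-hand side is $O(\ep_1)$.
\end{proof}

\begin{lemma}\label{lemlip}
Assume (S) and (P). If $\ep_1$ and $\ka$ are small enough, and $\|h(r,\ga)-H_*\|\le\ep_1$ for $r\ge t_0$ and all $\ga$, then on pure states
\[
\Lip(P_{s,t}g)\le Ce^{-\la(t-s)}\Lip(g)
\]
for some $\la>0$, with $C$ depending on $t_0$.
\end{lemma}

\begin{proof}
Gronwall's lemma gives the bound $Ce^{C(t-s)}\Lip(g)$. So it suffices to find $T$ such that $\Lip(P_{s,s+T}g)\le\frac12\Lip(g)$ for $s\ge t_0$. Shift $s$ to 0. Assume $\Lip(g)\le1$ and, after subtracting a constant, $|g|\le1$. We write $g(x)$ for $g(\pi(x))$.

Let $\psi,\phi$ be unit vectors, with phases chosen so that
\[
\|\psi-\phi\|\le\ell:=\|\pi(\psi)-\pi(\phi)\|_1.
\]
Let $S^\psi,S^\phi$ be the propagators, including the feedback, of the filters started at $\psi$ and $\phi$. By Girsanov's theorem,
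\[
P_{0,T}g(\psi)=\E_\Q\|S^\psi_T\psi\|^2g(S_T^\psi\psi).
\]
By \eqref{duh}, \eqref{iso} and \eqref{angle}, in the norm of $L^2(\Q)$,
\[
\|(S^\psi_t-S^\phi_t)\psi\|\le2\ka\|\hat H\|\int_0^t\bigl(\|(S^\psi_r-S^\phi_r)\psi\|+\ell\bigr)\,dr.
\]
So we may replace $S^\psi_T$ by $S:=S^\phi_T$, at a cost of $C(e^{2\ka\|\hat H\|T}-1)\ell$.

Put $S^1=S^0_{T/2,T}$ and $g_1=g(S^1\psi)$. It remains to estimate
\begin{align*}
\E_\Q\|S\psi\|^2\bigl(g(S\psi)-g(S\phi)\bigr)
&+\E_\Q\bigl(\|S\psi\|^2-\|S\phi\|^2\bigr)\bigl(g(S\phi)-g_1\bigr)\\
&+\E_\Q\bigl(\|S\psi\|^2-\|S\phi\|^2\bigr)g_1.
\end{align*}
By \eqref{angle} and Lemma \ref{lemforget}, the $L^2$ norm of $\|S\psi\|\,|g(S\psi)-g(S\phi)|$ is at most $Ce^{-\la T}\ell$. This bounds the first term.

For $x=\psi$ or $x=\phi$ we have
\[
\|Sx\|\,|g(Sx)-g_1|\le2\|q(S^1\psi)Sx\|.
\]
By \eqref{pert} and Lemma \ref{lemforget}, the $L^2$ norm of this is at most $Ce^{-\la T/2}+2T\ep_1$. Moreover,
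\[
\bigl|\|S\psi\|^2-\|S\phi\|^2\bigr|\le\|S(\psi-\phi)\|\,(\|S\psi\|+\|S\phi\|).
\]
So the second term is at most $C(e^{-\la T/2}+T\ep_1)\ell$.

The third term equals $\tr[(\pi(\psi)-\pi(\phi))\E_\Q(g_1S^*S)]$. Replacing $S$ by $S^0_T$ costs at most $2T\ep_1\ell$, and gives
\[
\tr\bigl[e^{T\LC_*/2}(\pi(\psi)-\pi(\phi))\,\E_\Q(g_1(S^1)^*S^1)\bigr].
\]
By Lemma \ref{lemrelax} this is at most $Ce^{-\la T/2}\ell$.

The constants $C$ do not depend on $T$. We first choose $T$ large, and then $\ep_1$ and $\ka$ small.
\end{proof}

\section{Appendix B: fluctuations of the mean field}

Here we assume (S) but not (P). The set $\KC\subset\SC\cap\BC$ is compact, $\eta_0\in\KC$, and $U+\ka\le1$. We have
\[
\dot\eta_t=F(\eta_t)+e_t,\qquad e_t=-i[\hat H,\E(u(t,\ga_t)\ga_t)]=O(U).
\]

\begin{lemma}\label{lemlyap}
For small $U$ we have $|\eta_t-\Phi_t\eta_0|\le CU$ for all $t$. Moreover, there are a compact neighbourhood $\KC'\subset\BC$ of $\KC$, constants $\la,v_0>0$ and a function $V(t,x)$, smooth in $x$, with the following properties. For $x$ in any fixed bounded set,
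\[
C^{-1}|x-\eta_t|^2\le V\le C|x-\eta_t|^2,\qquad|\nabla V|\le C|x-\eta_t|,\qquad|\nabla^2V|\le C,
\]
and $DV:=\pa_tV+(F(x)+e_t)\cdot\nabla V$ is bounded. On $\KC'$ we have $DV\le-2\la V$, and $\{V\le3v_0\}\subset\KC'$.
\end{lemma}

\begin{proof}
The forward orbit of $\KC$, together with $\eta_*$, is a compact subset of $\BC$. Let $\KC'\subset\BC$ be its closed $2r$-neighbourhood, with $r$ small. The flow carries $\KC'$ into a neighbourhood of $\eta_*$ in which it contracts an equivalent norm. So there is $T$ such that $|\Phi_Tx-\Phi_Ty|\le|x-y|/2$ on $\KC'$. Put
\[
V_0(x,y)=\int_0^T|\Phi_sx-\Phi_sy|^2\,ds.
\]
On compact subsets of $\BC\times\BC$ this function is comparable with $|x-y|^2$, and $(\nabla_x+\nabla_y)V_0=O(|x-y|^2)$. For $x,y\in\KC'$, its derivative along $(F(x),F(y))$ is
\[
|\Phi_Tx-\Phi_Ty|^2-|x-y|^2\le-\tfrac34|x-y|^2.
\]
Hence, with $z_t=|\eta_t-\Phi_t\eta_0|$, and as long as $\eta_t\in\KC'$,
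\[
\frac{d}{dt}V_0(\eta_t,\Phi_t\eta_0)\le-\tfrac34z_t^2+CUz_t.
\]
For small $U$ this gives $z_t\le CU\le r$ for all $t$. In particular, $\KC'$ contains the ball of radius $r$ around $\eta_t$.

Choose a smooth $\zeta$ with values in $[0,1]$, compactly supported in $\BC$ and equal to 1 near $\KC'$. Put
\[
V(t,x)=\zeta(x)V_0(x,\eta_t)+(1-\zeta(x))|x-\eta_t|^2.
\]
On $\KC'$ we have $DV\le(-\frac34+CU)|x-\eta_t|^2$. The other claims are immediate.
\end{proof}

Recall $X_a$ and $v$ from \eqref{defX}, and put
\[
\de(t)=\E\Bigl|\frac1N\sum_ju(t,\ga_{j,t})\ga_{j,t}-\E(u(t,\ga_t)\ga_t)\Bigr|^2.
\]

\begin{lemma}\label{lemfluct}
(i) For small $U$ and $c$,
\[
v\le Cw_N+CI\bigl[(U+\ka)^2\al_N+\de\bigr],
\]
with $w_N$ given by \eqref{wloc}, or by \eqref{wglob} if $\KC=\SC\subset\BC$.

(ii) For $u=0$, product data and $t\le N$,
\[
v(t)\le C/N,\qquad\E\|X_aX_b\Psi_t\|^2\le C/N^2.
\]
\end{lemma}

\begin{proof}
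We may assume that $N$ is large.

\emph{Step 1. Classical coordinates.} Choose positive matrices $E_1,\dots,E_{d^2}$ that form a basis of the Hermitian matrices and sum to $\1$. Let $D_n$ be the dual basis, so that $\tr D_n=1$. For $\n=(n_1,\dots,n_N)$ put
\[
E_\n=\otimes_jE_{n_j},\qquad D_\n=\otimes_jD_{n_j},\qquad x(\n)=\frac1N\sum_jD_{n_j}.
\]
The point $x=x(\n)$ lies in the simplex $\Delta$ spanned by the $D_n$. This measurement is only a device of the proof.

Let $\bar\P_t$ be the extension of $\P$ under which, given $\FC_t$, the outcome $\n$ has probability $\tr(\Ga_tE_\n)$. Let $\bar\E_t$ be its expectation. The map $\Op f=\sum_\n f(x(\n))E_\n$ is positive and unital, so $(\Op f)^2\le\Op(f^2)$ for real $f$. With $\xi_a=\tr(\si_a(x-\eta_t))$, we have $X_a=\Op\xi_a$ and $X_aX_b=\Op(\xi_a\xi_b)+O(1/N)$ in norm. Thus
\begin{equation}\label{kadison}
v(t)\le C\bar\E_tV,\qquad\E\|X_aX_b\Psi_t\|^2\le C(\bar\E_tV^2+N^{-2}).
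\end{equation}

Let $\LC_N$ be the $N$-particle Lindblad generator with the current controls $u_j=u(t,\Ga^{(j)}_t)$, and put $r(\n,\m)=\tr(E_\m\LC_ND_\n)$. These real numbers need not be positive. They vanish unless $\m$ and $\n$ differ in at most two places, and they satisfy
\[
\sum_\m r(\n,\m)=0,\qquad\sum_\m|r(\n,\m)|\le CN.
\]
Taking one-particle marginals of $\LC_ND_\n$, we find
\[
\sum_\m r(\n,\m)x(\m)=F(x)+\hat e+O(1/N),\qquad\hat e=-\frac iN\sum_ju_j[\hat H,D_{n_j}].
\]
The drift of $\Ga_t=\sum_\n\tr(\Ga_tE_\n)D_\n$ is $\LC_N\Ga_t$. So Taylor's formula gives, for smooth $f(t,x)$,
\begin{equation}\label{calc}
\frac{d}{dt}\bar\E_tf=\bar\E_t\bigl[Df+(\hat e-e_t)\cdot\nabla f+R_f\bigr],
\end{equation}
\[
|R_f|\le\frac CN\Bigl(|\nabla f(x)|+\sup_{|x'-x|\le C/N}|\nabla^2f(x')|\Bigr).
\]

\emph{Step 2. A counting estimate.} For real $\FC_t$-measurable weights with $|c_j|\le1$,
\begin{equation}\label{count}
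\bar\E_t\Bigl|\frac1N\sum_jc_j(D_{n_j}-\ga_{j,t})\Bigr|^2\le C(\al_N(t)+1/N).
\end{equation}
To prove this, we omit $t$ and put $Z_j=c_j((\si_a)_j-\tr(\si_a\ga_j))$. Up to $O(1/N)$, the contribution of the $a$th coordinate is $\E\|N^{-1}\sum_jZ_j\Psi\|^2$. Since $\ga_jZ_j\ga_j=0$, we have $Z_j=Z_jq_j+Z_j'$ with $Z_j'=q_jZ_j\ga_j$. The terms $Z_jq_j$ contribute at most $C\al_N$. For $j\ne k$,
\[
|(Z_j'\Psi,Z_k'\Psi)|=|(Z_j'q_k\Psi,Z_k'q_j\Psi)|\le C\|q_j\Psi\|\,\|q_k\Psi\|,
\]
and the terms with $j=k$ contribute $O(1/N)$. This proves \eqref{count}.

As the $\ga_{j,0}$ are i.i.d., \eqref{count} gives
\begin{equation}\label{init}
\bar\E_0V\le C(\al_N(0)+1/N).
\end{equation}
In $\hat e$ we replace first $D_{n_j}$ by $\ga_{j,t}$, and then $u_j$ by $u(t,\ga_{j,t})$. By \eqref{count} and \eqref{tracenorm},
\begin{equation}\label{force}
\bar\E_t|\hat e-e_t|^2\le C\bigl((U+\ka)^2(\al_N(t)+1/N)+\de(t)\bigr).
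\end{equation}

\emph{Step 3. Leaving $\KC'$.} Put $p_t=\bar\P_t(x\notin\KC')$. We apply \eqref{calc} to $f=\varphi(V)$, where
\[
\varphi(y)=\bigl(1+e^{-\tau N(y-2v_0)}\bigr)^{-1},\qquad0<\tau<1.
\]
Since $|\varphi''|\le\tau N\varphi'$, the function $\varphi'$ changes by a bounded factor over distances $C/N$. So the integrand in \eqref{calc} is at most
\[
\varphi'(V)\bigl(DV+C(U+\tau+1/N)\bigr).
\]
For small $U$ and $\tau$ this is negative when $v_0\le V\le3v_0$. Elsewhere $\varphi'(V)\le Ne^{-\tau Nv_0}$. Hence
\begin{equation}\label{exit}
p_t\le2\bar\E_t\varphi(V)\le C\bigl(\bar\P_0(V>v_0)+(1+t)e^{-cN}\bigr).
\end{equation}

If $\KC=\SC$, there is a better bound. For a unit vector $\psi$,
\[
0\le\sum_ne^{-\tau(\psi,D_n\psi)}E_n=\1-\tau\pi(\psi)+O(\tau^2).
\]
Taking the $N$th tensor power, we get $\bar\E_te^{-\tau N(\psi,x\psi)}\le e^{CN\tau^2}$. So, for each $r>0$, the event $(\psi,x\psi)<-r$ has exponentially small probability, uniformly in $t$. The closure of $\Delta\setminus\KC'$ is compact and disjoint from $\SC$, so it is covered by finitely many such sets. Thus $p_t\le Ce^{-cN}$ for all $t$.

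In both cases, by \eqref{init}, we have $p_t\le Cw_N(t)$.

\emph{Step 4. Moments.} We apply \eqref{calc} to $f=V$ and use $|\nabla V|^2\le CV$:
\[
\frac{d}{dt}\bar\E_tV\le-\la\bar\E_tV+C\bigl(p_t+\bar\E_t|\hat e-e_t|^2+1/N\bigr).
\]
Together with \eqref{kadison}, \eqref{init} and \eqref{force}, this proves (i). It also gives $\bar\E_tV\le C/N$ in case (ii).

In case (ii), the $D_{n_j}$ are i.i.d.\ under $\bar\P_0$, with mean $\eta_0$. So $\bar\E_0V^2\le C/N^2$, and \eqref{exit} gives $p_t\le C/N^2$ for $t\le N$. For $f=V^2$ we have $|R_f|\le C(V+N^{-2})/N$. Therefore
\[
\frac{d}{dt}\bar\E_tV^2\le-4\la\bar\E_tV^2+C\bigl(p_t+N^{-1}\bar\E_tV+N^{-3}\bigr).
\]
Hence $\bar\E_tV^2\le C/N^2$, and \eqref{kadison} completes the proof.
\end{proof}

\end{document}
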